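\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}
\newcommand{\uG}{\underline{\mathcal G}}
\newcommand{\uT}{\underline T}\newcommand{\uQ}{\underline Q}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\Z}{\mathbb Z}
\newcommand{\Fl}{\mathcal F\!\ell}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
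\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Local models for all reductive groups, and their equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fakhruddin, Haines, Louren\c co and Richarz proved that local models are Cohen--Macaulay with reduced special fiber, excluding odd unitary groups in residue characteristic $2$. We construct the missing mixed characteristic local models, for all cocharacters, and extend the theorem to every reductive group and any number of legs. We then show that the homogeneous coordinate rings of local models are normal, Cohen--Macaulay and Koszul. This leads to a scheme-theoretic moduli description of minuscule local models which is uniform in the group and in the level.
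\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Throughout, $O$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. We fix a connected reductive $K$-group $G$, a parahoric model $\cG$, and a geometric conjugacy class $\mu$ of cocharacters with reflex field $E$.

The local model of these data is a flat projective $O_E$-scheme. It degenerates the Schubert variety $S_\mu$ to a union of Schubert varieties in an affine flag variety, called the admissible locus. Local models govern the singularities of Shimura varieties and of moduli of shtukas at parahoric level. They were first defined by linear algebra \cite{RZ96}, and later as orbit closures in Beilinson--Drinfeld Grassmannians \cite{Zhu14,PZ13}. When $K$ has characteristic $0$, the second definition requires a lift of $\cG$ to a group scheme over $O\pot t$.

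Following work of Haines--Richarz \cite{HR23}, Fakhruddin, Haines, Louren\c co and Richarz \cite[Theorems 1.1 and 1.2]{FHLR} showed that local models are Cohen--Macaulay, with special fiber the reduced admissible locus, under the hypothesis
\begin{equation}\tag{H}
p>2,\quad\text{or the relative root system of $G$ is reduced.}
\end{equation}
This hypothesis has since been removed when $K$ has characteristic $p$ \cite{Lou24}. It has also been removed for the Scholze--Weinstein models attached to minuscule $\mu$, see \cite{AGLR,GL24,CL25} and the theorem of He--Schremmer--Yu \cite{HSY26}. For general $\mu$ in characteristic $0$, the obstacle is the lift itself, see \cite[Remark 2.2]{FHLR} and \cite[Introduction]{Lou24}. The lifts of \cite{Lou23} treat quadratic extensions generated by the square root of a uniformizer, and are only pseudo-reductive modulo $2$.

An orbit closure comes without equations. Moduli descriptions have been found for many classical groups, for instance through Smithling's strengthened spin condition \cite{Smi15}. Recently Louren\c co, Richarz, Viehmann and Wedhorn \cite{LRVW} gave a uniform description of v-sheaf local models of essentially tame groups. On the level of schemes it gives topological flatness, and they leave the scheme structure open.

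\subsection{Main results}
Our first result removes (H).

\begin{theorem}\label{A}
Let $K$ have characteristic $0$, and let $p$, $G$, $\cG$ and $\mu$ be arbitrary. Then $\cG$ has a lift $\uG$ to $O\pot t$ in the sense of Theorem \ref{lifts}. The associated local model is normal and Cohen--Macaulay, and its special fiber is the reduced admissible locus $\cA_{\cG',\mu'}$. It is pseudo-rational if this locus is irreducible.
\end{theorem}

Here $\cG'=\uG\otimes k\pot t$ is a parahoric model of a reductive group, and $\mu'$ corresponds to $\mu$. Under (H) we recover the seminormalized local models of \cite{FHLR}.

Theorem \ref{A} is the case of one leg over $O_E$ of a theorem which holds in both characteristics. Let $R$ be a complete normal local domain over $k$ or $O$ with residue field $k$. Consider $n$ legs over $R$, which are generically distinct and collide at the closed point, with bounds $\mu_1,\dots,\mu_n$. Let $M$ be the closure of $S_{\mu_1}\times\dots\times S_{\mu_n}$ in the Beilinson--Drinfeld Grassmannian over $R$. Precise definitions are in Section \ref{sec:def}.

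\begin{theorem}\label{B}
The scheme $M$ is normal, and it is flat and projective over $R$. Its fibers are geometrically reduced and Cohen--Macaulay, and its closed fiber is $\cA_{\cG',\mu'}$ for $\mu'=\mu_1+\dots+\mu_n$. In particular $M$ is Cohen--Macaulay if $R$ is. If $R$ is regular of characteristic $p$, then $M$ is $F$-rational.
\end{theorem}

Next we pass from local rings to homogeneous coordinate rings. A graded $R$-algebra $\Gamma$ with $\Gamma_0=R$ and finite free graded pieces is \emph{Koszul} if $\Tor_i^\Gamma(R,R)$ is concentrated in degree $i$ for all $i$.

\begin{theorem}\label{C}
Let $M$ be as in Theorem \ref{B}, and let $\cL$ be any ample line bundle on $M$. Then $\bigoplus_{m\ge0}H^0(M,\cL^m)$ is a normal Koszul $R$-algebra, and it is Cohen--Macaulay if $R$ is. In particular $\cL$ is very ample and $M$ is a scheme-theoretic intersection of quadrics. Every local model contained in $M$ is a linear section of $M$.
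\end{theorem}

In the case relevant to Shimura varieties, the quadrics can be written in terms of $\Lie\cG$ alone. Let $K$ have characteristic $0$ and let $\mu$ be minuscule, so that $S_\mu$ is a projective homogeneous $E$-variety, say of dimension $d$. Put $\Lambda=\Lie(\cG)\otimes_OO_E$. For $x\in S_\mu(E)$, let $\fp_x$ be the Lie algebra of its stabilizer and $\fu_x$ the Lie algebra of the unipotent radical of this stabilizer. Put
\[
\ell(x)=\textstyle\bigwedge^d(\Lambda\cap\fu_x)\otimes\bigwedge^d(\Lambda/\Lambda\cap\fp_x)^\vee\ \subset\ \bigwedge^d\Lambda\otimes\bigwedge^d\Lambda^\vee .
\]
Let $\Sigma\subset S_\mu(E)$ be the set of points fixed by a Borel subgroup defined over $K$. Define $O_E$-modules
\[
\cW_1=\sum_{x\in\Sigma}\ell(x),\qquad \cW_2=\sum_{x\in\Sigma}\ell(x)\otimes\ell(x)\ \subset\ \cW_1\otimes\cW_1 .
\]

\begin{theorem}\label{D}
The module $\cW_2$ is a direct summand of $\cW_1\otimes\cW_1$. The local model represents the functor which sends an $O_E$-algebra $R'$ to the set of line subbundles $\ell\subset\cW_1\otimes R'$ such that $\ell\otimes\ell\subset\cW_2\otimes R'$. In particular, it does not depend on the lift $\uG$.
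\end{theorem}

Theorems \ref{C} and \ref{D} impose no condition on $p$, on the ramification or on the level.

\subsection{Methods}
In Section \ref{sec:lifts} we lift odd unitary groups by explicit equations. We use a skew-hermitian form whose value on the anisotropic line generates the different. This amounts to taking the central coordinate of a root group in the inverse different, on which the trace is surjective however wild the ramification is. Smoothness then follows by the method of Gan--Yu \cite{GY00}. Hermitian quadratic modules play a related role in Yang's work on special parahorics \cite{Yan24}.

In Section \ref{sec:schubert} we prove that unions of affine Schubert varieties have Koszul coordinate rings. The idea of splitting partial diagonals is due to Inamdar--Mehta \cite{IM94}, Bezrukavnikov \cite{Bez95} and B\"ogvad \cite{Bog95} for finite flag varieties. We apply it to twisted products of Schubert varieties and pass to the limit.

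Section \ref{sec:lm} proves the four theorems. As in \cite{Zhu14,PZ13,FHLR}, the special fiber is identified through its Hilbert polynomial, with the one-leg theorem in characteristic $p$ as input. Carrying out this comparison on a Hilbert scheme gives flatness over bases of any dimension.

\subsection{Relationship with other work}
Cases of Theorem \ref{B} with several legs were known over the complex numbers \cite{DFF,HY22}, and for certain split groups in characteristic $p$ \cite{Cas21}. For minuscule $\mu$, our models are those of Scholze--Weinstein by \cite[Section 7]{AGLR}, provided that (H) holds and that no triality form occurs when $p=3$. We do not prove this comparison in the remaining cases.

Nor do we address the pseudo-rationality of mixed characteristic local models with reducible special fiber \cite[Conjecture 5.20]{FHLR}. We do show, in Section \ref{sec:conj}, that the general statement \cite[Conjecture 3.6]{FHLR} proposed as a route to it is false without a Cohen--Macaulay hypothesis.

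\section{Group lifts}\label{sec:lifts}

\subsection{Parahoric families}
Let $C$ be either $k$ or $O$.

\begin{definition}
A \emph{parahoric family} is a smooth affine $C\pot t$-group $\uG$ with connected fibers, with the following properties and data.
\begin{enumerate}
\item[(F1)] $\cG'=\uG\otimes k\pot t$ is a parahoric model of a reductive $k\rpot t$-group $G'$ with simply connected derived group.
\item[(F2)] Over an open set $U\subset\Spec C\pot t[1/t]$ containing the point $\Spec k\rpot t$, the group $\uG$ is reductive and is equipped with a Borel subgroup and a maximal torus $\uT$ in it. The facet of $\cG'$ lies in the apartment of the split part of $T'=\uT_{k\rpot t}$.
\item[(F3)] There are finitely many finite free $C\pot t$-algebras $C\pot{t_j}$, \'etale over $U$, and a homomorphism $\uQ=\prod_j\Res_{C\pot{t_j}/C\pot t}\Gm\to\uG$. Over $U$ it factors through $\uT$ and is surjective on geometric cocharacters.
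\end{enumerate}
\end{definition}

Suppose that $K=k\rpot t$. Form the central extension $G_{\rm sc}\rtimes T_\ad$ of $G_\ad$ as in \cite[Section 5.3.1]{FHLR}. Its maximal torus $T_{\rm sc}\times T_\ad$ is induced, so its parahoric model for the facet of $\cG$ is a parahoric family with $C=k$. In characteristic $0$ we prove the following.

\begin{theorem}\label{lifts}
Let $K$ have characteristic $0$. For every $G$ and $\cG$ there is a parahoric family $\uG$ over $O\pot t$ with these properties.
\begin{enumerate}
\item[(L1)] The prime $(t-\pi)$ lies in $U$, and the $O\pot{t_j}/(t-\pi)$ are discrete valuation rings. The reduction of $\uG$ modulo $t-\pi$ is the parahoric model, for the facet of $\cG$, of a central extension $\widetilde G$ of $G_\ad$.
\item[(L2)] Every geometric conjugacy class of cocharacters of $G_\ad$ lifts to one of $\widetilde G$ with the same reflex field.
\item[(L3)] The apartments of $\widetilde G$ and $G'$ defined by $\uT$ are identified, compatibly with the relative roots, the Iwahori--Weyl groups and the two facets.
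\end{enumerate}
\end{theorem}

By taking products, we may assume that $G_\ad$ is $K$-simple. Under (H), the group $\underline{\cG_{\rm sc}}\rtimes\underline{\mathcal T}$ of \cite[Lemma 2.7, Proposition 2.8, Section 5.3.1]{FHLR} has the required properties. It remains to treat $G_\ad=\Res_{F/K}H_\ad$, where $H$ is the quasi-split unitary group in $2r+1$ variables of a quadratic extension $L/F$. We shall take $\widetilde G=\Res_{F/K}H$.

\subsection{Odd unitary groups}\label{sec:unitary}
The first paragraph of \cite[Section 2.2]{FHLR}, which does not use (H), provides a tower of finite free extensions
\[
O\pot t\subset A=O\pot u\subset B=O\pot v,\qquad v^2-av+b=0,\quad a\in uA,\ b\in uA^\times .
\]
It reduces to $O\subset O_F\subset O_L$ modulo $t-\pi$, and to generically separable extensions modulo $\pi$.

Let $c\mapsto\bar c$ be the involution of $B/A$, and put $\delta=v-\bar v$. Then $\bar vB=vB$, $v^2B=uB$ and $\delta\in vB$. Moreover $\delta$ is nonzero modulo $\pi$ and modulo $t-\pi$. Since $B=A\oplus Av$ and $vB=Au\oplus Av$, we have
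\begin{equation}\label{trace}
\{c-\bar c: c\in v^mB\}=\delta u^{\lfloor m/2\rfloor}A\qquad(m\in\Z).
\end{equation}

We index matrices by $-r,\dots,r$, and write $Y^\dagger$ for the conjugate transpose of $Y$. Let $J$ be the antidiagonal matrix with $J_{i,-i}=1=-J_{-i,i}$ for $i>0$ and $J_{00}=\delta$. Then $J^\dagger=-J$, and $g^\dagger Jg=J$ defines the quasi-split unitary group. For $g=1+YJ$ one computes
\begin{equation}\label{Phi}
g^\dagger Jg=J+J\Phi(Y)J,\qquad \Phi(Y):=Y-Y^\dagger-Y^\dagger JY .
\end{equation}
Multiplication of the matrices $g$ corresponds to $Y\circ Y'=Y+Y'+YJY'$.

Fix $y=(y_1,\dots,y_r)\in\mathbb R^r$. Put $y_{-i}=-y_i$ for $i>0$, and $y_0=-\frac12$. Define
\[
\cY=\{Y: Y_{ij}\in v^{\lceil y_i+y_j\rceil}B\text{ for all }i,j\},\qquad \cY^-=\{Y-Y^\dagger:Y\in\cY\}.
\]
Both are finite free $A$-modules, the second by \eqref{trace}. We view them as affine spaces over $A$.

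\begin{lemma}
The formula for $\Phi$ defines a morphism $\cY\to\cY^-$. Its zero fiber $\cH$ is a smooth affine $A$-group under $\circ$.
\end{lemma}

\begin{proof}
The module $\cY$ is stable under $\dagger$. It is also stable under $(Y,Y')\mapsto YJY'$, because $y_m+y_{-m}=0$ for $m\ne0$, while $2y_0=-1$ is compensated by $\delta\in vB$.

The matrix $Y^\dagger JY\in\cY$ is skew-hermitian. To see that it lies in $\cY^-$, we need only consider its diagonal entries
\[
\sum_{m>0}\big(\bar Y_{mi}Y_{-m,i}-\bar Y_{-m,i}Y_{mi}\big)+\delta\,\bar Y_{0i}Y_{0i}.
\]
Such an entry equals $c-\bar c$ for $c=\sum_{m>0}\bar Y_{mi}Y_{-m,i}+v\bar Y_{0i}Y_{0i}\in v^{\lceil2y_i\rceil}B$, as required. This argument applies over every flat $A$-algebra, so $\Phi$ is a morphism.

From \eqref{Phi} we obtain
\begin{equation}\label{cocycle}
\Phi(Y\circ Y')=\Phi(Y')+(1+JY')^\dagger\,\Phi(Y)\,(1+JY').
\end{equation}
The operators $Z\mapsto(1+JY')^\dagger Z(1+JY')$ preserve $\cY$ and commute with $\dagger$. They therefore define a linear action of the monoid $(\cY,\circ)$ on $\cY^-$. The identity \eqref{cocycle} holds over flat $A$-algebras, so it is an identity of morphisms. Hence $\cH$ is a submonoid.

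For $Y\in\cH$ we have $(-Y^\dagger)\circ Y=\Phi(Y)=0$. A one-sided inverse in a finite algebra is two-sided, and \eqref{cocycle} then gives $-Y^\dagger\in\cH$. So $\cH$ is a group.

The differential of $\Phi$ at $0$ is the surjection $Y\mapsto Y-Y^\dagger$. By \eqref{cocycle}, $\Phi$ is invariant under left translation by $\cH$. Hence $\Phi$ is smooth along $\cH$.
\end{proof}

Where $u\delta$ is invertible, $\cH$ is the unitary group of $J$ for an \'etale quadratic extension. Consider the element $\varepsilon\in\cH(A)$ given by the diagonal matrix with $g_{00}=v/\bar v=1+\delta/\bar v$ and all other diagonal entries $1$.

\begin{lemma}\label{dvr}
Let $A_1$ be one of the $A$-algebras $O_F$, $k\pot u$, $\bar K\pot u$. Then $\cH\otimes A_1$ is the Bruhat--Tits stabilizer scheme of a point $y$ of the standard apartment. The apartment is identified with $\mathbb R^r$ in such a way that its walls and the action of the Iwahori--Weyl group do not depend on $A_1$. The special fiber has two components, and $\varepsilon$ is not in the neutral one.
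\end{lemma}

\begin{proof}
The ring $B_1=B\otimes_AA_1$ is a discrete valuation ring with uniformizer $v$. Let $\omega$ be its valuation, with $\omega(v)=1$. The relative roots are $\pm\epsilon_i\pm\epsilon_j$, $\pm\epsilon_i$ and $\pm2\epsilon_i$. Write $\epsilon_{-i}=-\epsilon_i$.

Consider the function $\omega(g_{ij})$ on the root group of $\epsilon_i-\epsilon_j$, and the function $\frac12\omega(g_{i,-i})$ on that of $\epsilon_i$. After a diagonal change of basis, these become the Chevalley--Steinberg valuation \cite[4.1.9, 4.2.2]{BT84}. They therefore define a point of the apartment, which we take as origin. We choose signs so that the point $y$ corresponds to the subgroups
\begin{equation}\label{root}
\omega(g_{ij})\ge y_i-y_j,\qquad\text{respectively}\qquad \omega(g_{i,-i})\ge2y_i .
\end{equation}

An element of the root group of $\epsilon_i$ has $Y_{0i}=c$, $Y_{i0}=\bar c$ and $Y_{ii}=e=\pm g_{i,-i}$, subject to $e-\bar e=\delta c\bar c$. Here $\omega(e)$ takes all integral values: take $c=0$ and $e$ a power of $u$, or $e=vc\bar c$. So the walls are $y_i\pm y_j\in\Z$ and $2y_i\in\Z$.

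By \eqref{trace}, the inequality $\omega(e)\ge2y_i$ implies $\omega(c)\ge\lfloor\lceil2y_i\rceil/2\rfloor\ge y_i-\frac12$. Thus $\cH(A_1)$ contains the groups \eqref{root}. By Hilbert's Theorem 90, every element of norm one has the form $c/\bar c$ with $\omega(c)\in\{0,1\}$, so it lies in $1+\delta v^{-1}B_1$. Thus $\cH(A_1)$ also contains the maximal bounded subgroup of the diagonal torus. It therefore contains the parahoric subgroup of $y$.

By the Bruhat decomposition, $\cH(A_1)$ is generated by this parahoric and by the elements of the normalizer of the torus that it contains. Such an element maps the $j$-th basis vector to $c_j$ times the $w(j)$-th, where $w$ is a signed permutation and $\omega(c_{-j})=-\omega(c_j)$. It acts on the apartment by $y\mapsto y'$, with $y'_{w(j)}=y_j+\omega(c_j)$. It lies in $\cH(A_1)$ if and only if $\omega(c_j)\ge y_{w(j)}-y_j$ for all $j\ne0$. Adding the inequalities for $j$ and $-j$ shows that they are equalities. So the condition says that the element fixes $y$.

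Hence $\cH(A_1)$ is the stabilizer of $y$. As $\cH$ is smooth and affine, the first assertion follows \cite[1.7]{BT84}. The parahoric is the kernel of the Kottwitz homomorphism on the stabilizer \cite{HR08}. This homomorphism has target $\Z/2$, and it is nontrivial on $\varepsilon$.
\end{proof}

\begin{lemma}
The fiberwise neutral component $\cH^\circ$ is affine.
\end{lemma}

\begin{proof}
We first show that the geometric fibers over $u\ne0$ are connected. This is clear where $\delta^2\ne0$. A point with $u\ne0$ and $\delta^2=0$ has characteristic $0$, because $\delta^2\notin\pi A$. Let $\kappa$ be an algebraic closure of its residue field. Then $B_\kappa=\kappa[\delta]/(\delta^2)$, and $\cY_\kappa$ is the full matrix module over $B_\kappa$.

Reducing $g$ modulo $\delta$ and deleting row and column $0$ defines a homomorphism $\cH_\kappa\to\mathrm{Sp}_{2r,\kappa}$. The constant symplectic matrices give a section. The kernel consists of elements $Y$ with $Y_{ij}\in\delta B_\kappa$ for $i,j\ne0$. Such matrices form a nilpotent ideal for the product $YJY'$. So the kernel is unipotent, and hence connected in characteristic $0$.

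By Lemma \ref{dvr}, the divisor $\cH|_{u=0}$ is the disjoint union of the open subschemes $\cH^\circ|_{u=0}$ and $\varepsilon\cH^\circ|_{u=0}$. The second is therefore an effective Cartier divisor on $\cH$, and $\cH^\circ$ is its complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifts}]
After conjugation, the facet of $\cG$ contains a point $y$ of the standard apartment. Put $\uG=\Res_{A/O\pot t}\cH^\circ$. It is smooth and affine with connected fibers. Let $U$ be the locus in $\Spec O\pot t[1/t]$ over which $B$ is \'etale, and take the upper triangular Borel subgroup and the diagonal torus.

Weil restrictions of parahorics are parahoric \cite[Section 4]{HR20}. So Lemma \ref{dvr} gives (F1), (F2), (L1) and (L3). For (F3), map $(c_0,\dots,c_r)\in(\Res_{B/A}\Gm)^{r+1}$ to the diagonal matrix with $g_{00}=c_0/\bar c_0$, and $g_{ii}=c_i$, $g_{-i,-i}=\bar c_i^{-1}$ for $i>0$.

Finally, a dominant geometric cocharacter of $H_\ad$ has a unique lift $(\mu_i)\in\Z^{2r+1}$ with $\mu_0=0$. The Galois action $(\mu_i)\mapsto(-\mu_{-i})$ preserves this normalization. Applying this at each embedding of $F$ gives (L2).
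\end{proof}

\section{Schubert varieties}\label{sec:schubert}

\subsection{Recollections}
Let $G'$, $\cG'$ and $T'$ be as in (F1) and (F2). Let $I$ be the Galois group of $k\rpot t$ and $W$ the absolute Weyl group. Fix an Iwahori model $\cI$ for an alcove in the apartment of $T'$ whose closure contains the facet of $\cG'$. Schubert varieties $S_w\subset\Fl_{\cG'}$ are the reduced closures of $L^+\cI$-orbits, and unions of them carry the reduced structure.

For $\lambda\in X_*(T')$ with class $\bar\lambda\in X_*(T')_I$, we write $\bar\lambda(t)$ for the corresponding point of $\Fl_{\cG'}$. For dominant $\mu'$, the admissible locus $\cA_{\cG',\mu'}$ is the union of the closures of the orbits $L^+\cG'\cdot\bar\lambda(t)$ with $\lambda\in W\mu'$. We use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item Schubert varieties are normal, $F$-rational and compatibly $F$-split.
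\item Let $Y$ be a finite union of Schubert varieties in the neutral component. Then $H^i(Y,\cO_Y)=0$ for $i>0$. Taking degrees on the Schubert curves in $Y$ identifies $\Pic(Y)$ with the free abelian group on these curves.
\item The locus $\cA_{\cG',\mu'}$ is connected and Cohen--Macaulay. The orbits of those $\lambda$ which are conjugate to $\mu'$ under the relative Weyl group are dense in it. It is the scheme-theoretic special fiber of the closure of $S_{\mu'}$ in the Beilinson--Drinfeld Grassmannian of $\cG'$ over the integers of the reflex field.
\end{enumerate}
\end{theorem}

For (1) see \cite[Theorems 4.1 and 4.25]{FHLR} and \cite[Theorem 1.1]{Lou24}. Given (1), part (2) is \cite[Proposition 4.23, Lemma 4.24]{FHLR}. For (3) see \cite[Theorem 4.2]{Hai18}, \cite[Theorem 6.12]{HR21}, \cite[Theorem 5.4]{FHLR} and \cite[Theorem 1.2]{Lou24}, and also \cite{CL25,HSY26}.\footnote{The paper \cite{Lou24} has finite residue fields. We need it only for Weil restrictions of odd unitary groups. By Krasner's lemma, these are defined by Eisenstein polynomials with polynomial coefficients over a finitely generated subring $k_0\subset k$. The equations of Section \ref{sec:unitary} make sense over $k_0\pot t$, and each assertion is constructible on $\Spec k_0$. So the case of general $k$ follows by spreading out.}

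Translation by an element normalizing $\cI$ moves any connected union of Schubert varieties into the neutral component. By (1), the reduced neutral component is the flag variety of the derived group. For the rest of this section we therefore assume that $G'$ is simply connected, and we write $X=\operatorname{colim}S_w$.

\begin{lemma}\label{ample}
A line bundle on $X$ of positive degree on all Schubert curves is ample on every $S_w$. Every ample line bundle on a finite union $Y\subset X$ of Schubert varieties extends to such a line bundle.
\end{lemma}

\begin{proof}
The group $L^+\cI$ acts on $S_w$ through a connected solvable algebraic group. So every effective curve is rationally equivalent to an effective combination of stable curves \cite{FMSS}, and these are the finitely many Schubert curves. Kleiman's criterion gives the first claim. The second follows from Theorem \ref{known}(2).
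\end{proof}

\subsection{Splittings of twisted products}
Put $P=L^+\cG'$. Let $w$ run through the elements of the affine Weyl group which are longest in their double coset for $\cG'$, and let $\widehat S_w\subset LG'$ be the preimage of $S_w$. Fix $j\ge1$ and put
\[
Z_w=\widehat S_w\times^P\dots\times^P\widehat S_w/P\ \hookrightarrow\ X^j,\qquad (g_1,\dots,g_j)\mapsto(g_1P,\,g_1g_2P,\,\dots,\,g_1\cdots g_jP).
\]
This is a closed immersion, and $Z_w$ is \'etale locally isomorphic to $S_w^j$. The $Z_w$ are cofinal with the products $S_{w'}^j$, because $\widehat S_{w'}^{-1}\widehat S_{w'}\subset\widehat S_w$ for large $w$.

Let $Y\subset S_w$ be a union of Schubert varieties, possibly empty. Put $\Delta_0=Y\times X^{j-1}$, and $\Delta_i=\{x_i=x_{i+1}\}\subset X^j$ for $0<i<j$. The scheme $Z_w\cap\Delta_i$ is obtained by replacing the first factor of $Z_w$ by the preimage of $Y$ if $i=0$, and the $(i+1)$-th factor by $P$ if $i>0$. In particular it is reduced.

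\begin{proposition}\label{split}
The variety $Z_w$ is $F$-split compatibly with all the $Z_w\cap\Delta_i$.
\end{proposition}

\begin{proof}
Let $D$ be the Demazure variety of the concatenation of $j$ copies of a reduced word for $w$. Let $f\colon D\to\Fl_\cI$ be the multiplication map, and let $\partial$ be the union of the divisors obtained by omitting one letter. Let $\cL_1$ be the line bundle on $\Fl_\cI$ of degree one on all Schubert curves. We claim that
\[
\omega_D^{-1}\cong\cO(\partial)\otimes f^*\cL_1 .
\]
The proof of \cite[Proposition 2.2.2]{BK05} does not require a reduced word. Indeed, $D$ is a $\mathbb P^1$-bundle with a section over the Demazure variety of the word without its last letter. By induction, both sides have the same degree on the fibers and the same restriction to the section.

By Lemma \ref{ample}, for a large power $q=p^e$ there is a section $\theta$ of $f^*\cL_1^{q-1}$ which does not vanish at the point where all components of $\partial$ meet. Let $\sigma$ be the canonical section of $\cO(\partial)$. By the Mehta--Ramanathan criterion \cite[Proposition 1.3.11]{BK05}, in its form for $F^e$, a scalar multiple of $\sigma^{q-1}\theta$ splits $\cO_D\to F^e_*\cO_D$ compatibly with the components of $\partial$. Restricting to $F_*\cO_D$, we see that $D$ is $F$-split compatibly with the subvarieties of all subwords.

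The natural map $\varphi\colon D\to Z_w$ factors through the twisted product of $j$ copies of $\widehat S_w$ over $L^+\cI$. The first map is birational onto a normal variety. The second is an iterated $P/L^+\cI$-bundle. Hence $\varphi_*\cO_D=\cO_{Z_w}$, and the splitting descends to $Z_w$ compatibly with the images of all subword varieties \cite[Lemma 1.1.8]{BK05}.

Omitting the $(i+1)$-th block gives the image $Z_w\cap\Delta_i$. Replacing the first block by reduced subwords for the components of $Y$ gives the components of $Z_w\cap\Delta_0$. Here we use that $\widehat S_w$ is stable under left multiplication by $P$.
\end{proof}

\subsection{Coordinate rings}
For a line bundle $\cL$ on $Y$ we put $\Gamma(Y)=\bigoplus_{m\ge0}H^0(Y,\cL^m)$, with the convention $\Gamma(\emptyset)=k$.

\begin{theorem}\label{koszul}
Let $Y'\subset X$ be a nonempty finite union of Schubert varieties, and let $\cL$ be ample on $Y'$.
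\begin{enumerate}
\item We have $H^i(Y',\cL^m)=0$ for $i>0$ and $m\ge0$. If $Y'$ is Cohen--Macaulay, then so is $\Gamma(Y')$.
\item For every union of Schubert varieties $Y\subset Y'$, the graded space $\Tor_a^{\Gamma(Y')}(\Gamma(Y),k)$ vanishes in degrees $>a$. In particular $\Gamma(Y')$ is Koszul. If $Y\neq\emptyset$, then $\Gamma(Y)$ is its quotient by an ideal generated in degree one.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The vanishing follows from $F$-splitting for $m>0$, and from Theorem \ref{known}(2) for $m=0$. If $Y'$ is Cohen--Macaulay, the splitting also gives $H^i(Y',\cL^m)=0$ for $i<\dim Y'$ and $m<0$ \cite[Theorems 1.2.8 and 1.2.9]{BK05}. So the local cohomology of $\Gamma(Y')$ at its irrelevant ideal vanishes below the top degree.

(2) Extend $\cL$ to $X$ by Lemma \ref{ample}, and put $\Gamma=\bigoplus_m\lim_wH^0(S_w,\cL^m)$. We complete all tensor products of its graded pieces, so that
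\[
\Gamma_{j_1}\otimes\dots\otimes\Gamma_{j_b}:=\lim\nolimits_wH^0(S_w^b,\cL^{j_1}\boxtimes\dots\boxtimes\cL^{j_b}).
\]
Let $T_b(Y)$ be the $b$-th homology of the bar complex with terms $\Gamma(Y)\otimes\Gamma_+^{\otimes b}$.

\emph{We claim that $T_b(Y)$ is concentrated in degree $b$.} Fix a degree $j\ge1$, and write $\Delta_N=\bigcap_{i\in N}\Delta_i$ for $N\subset\{0,\dots,j-1\}$. The degree $j$ part of $\Gamma(Y)\otimes\Gamma_+^{\otimes b}$ is the sum of the spaces $\Gamma(Y)_{j_0}\otimes\Gamma_{j_1}\otimes\dots\otimes\Gamma_{j_b}$ with $j_0\ge0$, $j_1,\dots,j_b\ge1$ and $\sum j_i=j$. By cofinality, this sum equals
\[
\bigoplus_{|N|=j-b}\ \lim\nolimits_wH^0(Z_w\cap\Delta_N,\cL^{\boxtimes j}),
\]
where $0\in N$ corresponds to $j_0>0$. Up to signs, the bar differential is the alternating sum of the restriction maps.

By Proposition \ref{split}, all unions and intersections formed from the $Z_w\cap\Delta_i$ are compatibly split, and hence reduced. Their ideals therefore form a distributive lattice. Consequently
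\[
\cO_{Z_w}\to\bigoplus_{|N|=1}\cO_{Z_w\cap\Delta_N}\to\bigoplus_{|N|=2}\cO_{Z_w\cap\Delta_N}\to\cdots
\]
is a resolution of the ideal sheaf of $Z_w\cap\bigcup_i\Delta_i$. After twisting by the ample bundle $\cL^{\boxtimes j}$, neither its terms nor this ideal sheaf have higher cohomology \cite[Theorem 1.2.8]{BK05}. So the complex of global sections is exact except at $N=\emptyset$, that is, except at $b=j$. Inverse limits of finite-dimensional spaces are exact, and the claim follows.

Now consider the double bar complex with terms
\[
\Gamma(Y)\otimes\Gamma(Y')_+^{\otimes a}\otimes\Gamma(Y')\otimes\Gamma_+^{\otimes b}.
\]
It is bounded in each degree, and all factors other than $\Gamma_+$ are finite-dimensional in each degree. Taking homology in the direction of $a$ shows that its total homology is $T_\bullet(Y)$. Since $T_b(Y')$ lives in a single degree, $\Gamma(Y')_+$ acts trivially on it. The other spectral sequence is therefore
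\[
E^2_{a,b}=\Tor_a^{\Gamma(Y')}(\Gamma(Y),k)\otimes T_b(Y')\ \Longrightarrow\ T_{a+b}(Y),\qquad T_0(Y')=k .
\]
We induct on $a$. The differentials leaving $E_{a,0}$ have targets $E_{a-s,s-1}$ with $s\ge2$, and these live in degrees $\le a-1$. No differentials enter $E_{a,0}$. So in degrees $>a$, the term $E^2_{a,0}$ is a quotient of $T_a(Y)$, which vanishes there.

Koszulness is the case $Y=\emptyset$. The last assertion is the case $a\le1$.
\end{proof}

\section{Local models}\label{sec:lm}

\subsection{Definitions}\label{sec:def}
Let $\uG$ be a parahoric family over $C\pot t$. Let $R$ be a complete noetherian normal local domain with a local homomorphism $C\to R$ inducing an isomorphism of residue fields. Let $\eta$ be its generic point. We fix distinct elements $z_1,\dots,z_n$ of the maximal ideal, the \emph{legs}, such that each map $t\mapsto z_i$ sends $\eta$ into $U$. Let $G_i$ be the resulting reductive group over $\eta$, and let $\mu_i$ be a geometric conjugacy class of cocharacters of $G_i$ defined over $\eta$.

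Put $\xi=\prod_i(t-z_i)$. For an $R$-algebra $R'$, the $\xi$-adic completion of $R'[t]$ is an $R\pot t$-algebra. The Beilinson--Drinfeld Grassmannian $\Gr_{\uG}$ over $R$ classifies $\uG$-torsors on this completion which are trivialized away from $\xi=0$. The points of $\uG$ in this completion form a flat $R$-group $L^+\uG$ acting on $\Gr_{\uG}$. The closed fiber of $\Gr_{\uG}$ is $\Fl_{\cG'}$, and its generic fiber is $\prod_i\Gr_{G_i}$.

\begin{definition}
The \emph{local model} $M$ is the scheme-theoretic closure of $\prod_iS_{\mu_i}$ in $\Gr_{\uG}$.
\end{definition}

The local model of $(G,\cG,\mu)$ is the case $n=1$, $R=O_E$, $z_1=\pi$, for a family from Section \ref{sec:lifts} and a lift of $\mu_\ad$ as in (L2). Where both are defined, it is the model $\widetilde M$ of \cite{FHLR}, by \cite[Remark 5.18, Lemmas 5.21 and 5.23]{FHLR}.

The based root data of the fibers of $\uG$ form a local system on the connected scheme $U$. We transport the dominant representative of each $\mu_i$ to $X_*(T')$ along some path, and put $\mu'=\sum_i\mu_i$. The class $\bar\lambda\in X_*(T')_I$ of a transported cocharacter $\lambda$ does not depend on the path. Indeed, it can be computed by lifting $\lambda$ to $\uQ$ and summing its coordinates in each factor.

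By \cite[11.7]{PZ13} for $C=O$, and \cite[Proposition 1.3]{PR08} for $C=k$, there is a closed embedding $\rho\colon\uG\to\GL_N$ with quasi-affine quotient. Then $\Gr_{\uG}\to\Gr_{\GL_N}$ is a quasi-compact immersion \cite[Section 3]{HR20}. Let $\cL_\rho$ be the ample determinant line bundle on the ind-projective target.

\subsection{The special fiber}

\begin{lemma}\label{hilb}
The schemes $\prod_iS_{\mu_i}$ and $\cA_{\cG',\mu'}$ have the same Hilbert polynomial with respect to $\cL_\rho$.
\end{lemma}

\begin{proof}
For a geometric point $x$ of $U$ and a dominant cocharacter $\lambda$, let $h_\lambda$ be the Hilbert polynomial of $S_\lambda$ in the affine Grassmannian of $\uG_x$. The weights $\chi$ of $\rho$ are locally constant on $U$. The torus acts on the fiber of $\cL_\rho$ at the point given by a cocharacter $\nu$ through $\pm\sum_\chi\langle\chi,\nu\rangle\chi$. These characters determine the degrees of $\cL_\rho$ on the Schubert curves, and hence its class. Schubert varieties of split groups with simply connected derived group are the fibers of flat $\Z$-schemes \cite{Fal03}. So $h_\lambda$ does not depend on $x$.

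In characteristic $0$, the space $H^0(S_{\lambda+\lambda'},\cL_\rho^m)$ has the same dimension as $H^0(S_\lambda,\cL_\rho^m)\otimes H^0(S_{\lambda'},\cL_\rho^m)$ for dominant $\lambda,\lambda'$ \cite[Theorem 1]{FL06}. Hence $\prod_ih_{\mu_i}=h_{\mu'}$. By Theorem \ref{known}(3), this is the Hilbert polynomial of $\cA_{\cG',\mu'}$.
\end{proof}

\begin{lemma}\label{section}
Let $R\to V$ be an injective local homomorphism to a complete discrete valuation ring, such that all $C\pot{t_j}$ split over the fraction field of $V$ along all legs. Let $\lambda_i$ be a geometric cocharacter of the maximal torus of $G_i$, for $1\le i\le n$. Then there is $\gamma\in\uQ(V\pot t[1/\xi])$ whose image in $\Gr_{\uG}(V)$ has generic fiber $(\lambda_i(t-z_i))_i$ and special fiber $(\sum_i\bar\lambda_i)(t)$.
\end{lemma}

\begin{proof}
Lift $\lambda_i$ to a cocharacter $(m_{ij\sigma})$ of $\uQ$. Here $\sigma$ runs through the maps $C\pot{t_j}\to V$ extending $t\mapsto z_i$. By Weierstrass preparation, $t-z_i$ is a unit times $\prod_\sigma(t_j-\sigma(t_j))$ in $V\pot{t_j}$. So we may take
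\[
\gamma=\Big(\prod_{i,\sigma}(t_j-\sigma(t_j))^{m_{ij\sigma}}\Big)_j .
\]
On the generic fiber, $t_j-\sigma(t_j)$ is a uniformizer at the point $\sigma$, and a unit at all other points above the legs. On the special fiber it becomes $t_j$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $\cA=\cA_{\cG',\mu'}$. Choose a projective closed $R$-subscheme of $\Gr_{\GL_N}$ containing $\prod_iS_{\mu_i}$. Let $\mathcal R$ be the closure of the corresponding $\eta$-point in its Hilbert scheme. Then $\mathcal R\to\Spec R$ is projective and birational.

Let $h$ be a closed point of $\mathcal R$, and $Z_h$ the corresponding subscheme. We claim that $Z_h=\cA$. Choose a discrete valuation ring dominating $\cO_{\mathcal R,h}$, and enlarge it to a ring $V$ as in Lemma \ref{section}. The pullback $Z_V$ of the universal family is the flat closure of $\prod_iS_{\mu_i}$ over $V$. It is therefore stable under $L^+\uG$. For each $w\in W$, it contains the $V$-point attached to $(w\mu_1,\dots,w\mu_n)$ by Lemma \ref{section}. Hence $Z_h$ contains the orbits of all points $\overline{w\mu'}(t)$, and so it contains $\cA$. By Lemma \ref{hilb} the two schemes are equal.

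Thus the closed fiber of $\mathcal R\to\Spec R$ is a single point. This morphism is then finite, and it is an isomorphism because $R$ is normal. We obtain a flat projective $R$-scheme $Z\subset\Gr_{\GL_N}$ with generic fiber $\prod_iS_{\mu_i}$ and closed fiber $\cA$. It is integral. The intersection $Z\cap\Gr_{\uG}$ is a locally closed subscheme containing the generic fiber, so it is open in $Z$. It also contains the closed fiber, so it is all of $Z$. Therefore $M=Z$.

Being geometrically reduced and being Cohen--Macaulay are open conditions on the fibers of a flat proper morphism. By Theorem \ref{known}(3), they hold for all fibers of $M$. The generic fiber is normal, so $M$ is normal by Serre's criterion.

Finally, let $R$ be regular of characteristic $p$. Let $\mathcal R^\circ\subset\Spec R$ be the dense open set where the legs are distinct and map into $U$. The $\mu_i$ extend over $\mathcal R^\circ$ by normality. After a finite \'etale cover of $\mathcal R^\circ$, the points $(\mu_i(t-z_i))_i$ are sections of $M$. Since $M$ is $L^+\uG$-stable, each fiber of $M$ over $\mathcal R^\circ$ contains the corresponding product of Schubert varieties. Comparing Hilbert polynomials shows that it equals this product.

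A general line in regular parameters gives a quotient $R\to k\pot s$ whose generic point lies in $\mathcal R^\circ$. The generic fiber of $M\otimes_Rk\pot s$ is $F$-rational, by Theorem \ref{known}(1) and faithfully flat descent \cite[Proposition A.5]{DM}. Its special fiber $\cA$ is $F$-split. We now use the theorem of Schwede--Singh \cite[Lemma 3.2]{FHLR}: an $F$-finite local ring is $F$-rational if, for some nonzerodivisor $s$, it is $F$-injective modulo $s$ and $F$-rational after inverting $s$. It shows that $M\otimes_Rk\pot s$ is $F$-rational. Since $F$-rationality deforms and localizes \cite[Theorem 4.2]{HH94}, so is $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{B} to the lift from Theorem \ref{lifts}, with $R=O_E$ and $z_1=\pi$. If $\cA$ is irreducible, it is $F$-rational. An excellent normal local ring of mixed characteristic with a dualizing complex is pseudo-rational if its reduction modulo a uniformizer of $O_E$ is $F$-rational \cite[Lemma 3.5]{FHLR}. This gives the last assertion.
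\end{proof}

\subsection{Equations}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{koszul}(1) and base change, each $H^0(M,\cL^m)$ with $m\ge0$ is a finite free $R$-module which reduces to $H^0(\cA,\cL^m)$. So the section ring is flat over $R$, and its closed fiber $\Gamma(\cA)$ is Cohen--Macaulay and Koszul. It is thus Cohen--Macaulay if $R$ is. It is normal because $M$ is.

In degree $j$, its bar complex is a complex of finite free $R$-modules in homological degrees $\le j$. On the closed fiber this complex is exact below degree $j$. By Nakayama's lemma it is exact below degree $j$ over $R$. Hence the ring is Koszul, and in particular it is generated in degree one with quadratic relations.

Let $M_1\subset M$ be another local model over $R$. By Theorem \ref{koszul}(2), the restriction map on the section rings of the closed fibers is surjective, with kernel generated in degree one. By flatness and Nakayama's lemma, the same holds over $R$.
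\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $T$ be the maximal torus given by the lift. By the Iwasawa decomposition, every point of $\Sigma$ is conjugate, under the parahoric of $G_{\rm sc}$, to a point $x_\lambda$ given by a conjugate $\lambda$ of $\mu$ under the relative Weyl group. The line $\ell(x_\lambda)$ involves only the root spaces of $\Lie\cG$, and these do not change under central extensions. So we may assume that $G=\widetilde G$.

Put $\xi=t-\pi$ and $\underline\Lambda=\Lie\uG$. A point $x$ of the Grassmannian determines a lattice $\underline\Lambda_x$ in $\underline\Lambda[1/\xi]$, after the appropriate base change. Let $\cL=\det(\underline\Lambda:\underline\Lambda_x)$ be the adjoint determinant line bundle. It is $L^+\uG$-equivariant. It is ample on the special fiber \cite[Section 4.1.3]{FHLR}, and hence on $M$.

\emph{Step 1: the generic fiber.} Write $\fg=\Lambda[1/\pi]$. At $x_\lambda$, the lattice $\underline\Lambda_x$ is obtained by multiplying the root space of each root $\alpha$ by $\xi^{\langle\alpha,\lambda\rangle}$, where $\langle\alpha,\lambda\rangle\in\{0,\pm1\}$. By equivariance we get, on all of $S_\mu$,
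\[
\underline\Lambda/(\underline\Lambda\cap\underline\Lambda_x)=\fg/\fp_x,\qquad \xi\colon\underline\Lambda_x/(\underline\Lambda\cap\underline\Lambda_x)\xrightarrow{\ \sim\ }\fu_x .
\]
So $\cL^{-1}$ has fiber $\bigwedge^d\fu_x\otimes\bigwedge^d(\fg/\fp_x)^\vee$ at $x$. The representation $H^0(S_\mu,\cL)^\vee$ is irreducible by the Borel--Weil theorem. It is therefore the span of these lines in $\bigwedge^d\fg\otimes\bigwedge^d\fg^\vee$.

\emph{Step 2: the integral lines.} Each $x\in S_\mu(E)=M(O_E)$ defines a lattice $x^*\cL^{-1}$ in the corresponding line. We claim that $x^*\cL^{-1}=\ell(x)$ for $x\in\Sigma$. Both sides are equivariant for $\uG(O\pot t)$, which surjects onto $\cG(O)$. So we may take $x=x_\lambda$. After a finite extension $V$ of $O_E$, this point is represented by an element $\gamma$ as in Lemma \ref{section}.

The cocharacter $\lambda$ is dominant for some $K$-rational Borel subgroup containing $T$. By (F3) and (L1), there is a cocharacter $\nu$ of the split subtorus $\prod_j\Gm\subset\uQ$ whose image in $T$ is regular and dominant for the same Borel subgroup. Decompose
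\[
\underline\Lambda\otimes V\pot t=\Lambda^+\oplus\Lambda^0\oplus\Lambda^-
\]
according to the sign of the $\nu$-weights. As $\gamma$ commutes with $\nu$, it preserves this decomposition after inverting $\xi$. We have
\[
\xi\Lambda^+\subset\gamma\Lambda^+\subset\Lambda^+,\qquad \gamma\Lambda^0=\Lambda^0,\qquad \Lambda^-\subset\gamma\Lambda^-\subset\xi^{-1}\Lambda^- .
\]
Indeed, these relations between free modules can be checked at the height one primes of $V\pot t$. At $(\xi)$ they follow from the choice of $\nu$, and at all other such primes $\gamma$ is an automorphism.

The successive quotients in these chains are killed by $\xi$ and have projective dimension at most one over $V\pot t$. Hence they are free over $V$. So $\Lambda^+/\gamma\Lambda^+$ is a torsion-free quotient of $\Lambda\otimes V$ with generic fiber $\fg/\fp_x$. Likewise $\xi\gamma\Lambda^-/\xi\Lambda^-$ is a saturated submodule of $\Lambda\otimes V$ with generic fiber $\fu_x$. Since
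\[
x^*\cL^{-1}\otimes V=\det(\gamma\Lambda^-/\Lambda^-)\otimes\det(\Lambda^+/\gamma\Lambda^+)^\vee,
\]
the claim follows.

\emph{Step 3: the lattices.} The map $\uG(O\pot t)\to\cG'(k\pot t)$ is surjective, and $x_\lambda$ specializes to $\bar\lambda(t)$. By (L3) and Theorem \ref{known}(3), the specializations of the points of $\Sigma$ are dense in the special fiber of $M$. This fiber is reduced. So a section of $\cL^m$ which vanishes at all these specializations is divisible by a uniformizer of $O_E$.

Dually, by Nakayama's lemma, the lines $x^*\cL^{-m}$ with $x\in\Sigma$ generate $H^0(M,\cL^m)^\vee$. By Step 2, we get $\cW_m=H^0(M,\cL^m)^\vee$ for $m=1,2$.

By Theorem \ref{C}, the multiplication $H^0(M,\cL)^{\otimes2}\to H^0(M,\cL^2)$ is surjective. Moreover $M$ is the subscheme of the space of lines in $\cW_1$ defined by its kernel. The dual of this surjection is the inclusion $\cW_2\subset\cW_1\otimes\cW_1$. So $\cW_2$ is a direct summand, and the kernel is its annihilator. The kernel vanishes on a line subbundle $\ell$ if and only if $\ell\otimes\ell\subset\cW_2\otimes R'$.
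\end{proof}

\subsection{On a conjecture about pseudo-rationality}\label{sec:conj}
Let $D$ be an excellent normal local ring of mixed characteristic with a dualizing complex. Suppose that $D/\pi$ is an $F$-finite and $F$-injective $\mathbb F_p$-algebra, and that $D[1/\pi]$ is pseudo-rational. Conjecture 3.6 of \cite{FHLR} predicts that $D$ is pseudo-rational, and in particular Cohen--Macaulay.

\begin{proposition}
There is such a ring $D$, with $\pi=p=2$, which is not Cohen--Macaulay.
\end{proposition}

\begin{proof}
Let $\Z/2$ act on $\mathbb P^5$ through three copies of its regular representation. In characteristic $2$, there is a smooth intersection of three invariant quadrics on which the action is free \cite[\S3]{BM76}. Invariant quadrics lift to $W(k)$. So the quotient $Y_k$ lifts to a smooth projective family $Y$ of Enriques surfaces over $W(k)$.

The Hochschild--Serre spectral sequence and the equality $\chi(\cO_{Y_k})=1$ give $H^i(Y_k,\cO)=H^i(\Z/2,k)=k$ for $i=1,2$. Frobenius acts bijectively on these groups. It follows that $\omega_{Y_k}$ is trivial and that $Y_k$ is $F$-split.

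Let $D$ be the localization of $\bigoplus_{m\ge0}H^0(Y,\cL^m)$ at its homogeneous maximal ideal, for an ample $\cL$. Then $D$ is normal. Since $H^1(Y_k,\cL^m)=0$ for $m>0$, the ring $D/2$ is the local ring at the vertex of the cone over $Y_k$. It is $F$-split. It is not Cohen--Macaulay, because $H^1(Y_k,\cO)\ne0$. On the generic fiber, $H^i(\cL^m)=0$ for all $i>0$ and $m\ge0$. Hence $D[1/2]$ has rational singularities \cite[Proposition 3.13]{Kol13}.
\end{proof}

This example does not affect the variant of the conjecture for Cohen--Macaulay rings, which is the one needed for local models.

\end{document}
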